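\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary A}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fN}{\mathfrak N}
\newcommand{\bff}{\mathbf f}
\newcommand{\bv}{\mathbf v}
\newcommand{\nr}{\mathrm n}
\newcommand{\sw}{\mathsf w}
\newcommand{\so}{\mathsf o}
\newcommand{\sV}{\mathsf V}
\DeclareMathOperator{\AJ}{AJ}
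\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\title[Generalised Heegner cycles modulo $p$]{Generalised Heegner cycles modulo $p$ over $\Z_\ell$-anticyclotomic extensions: beyond the ordinary locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an elliptic newform of weight $k\ge2$, $K$ an imaginary quadratic field satisfying the Heegner hypothesis, and $p\neq\ell$ primes not dividing the level, with $p$ odd. The prime $p$ may be split, inert or ramified in $K$, and nothing is assumed on the residual representation of $f$. We prove that along the $\Z_\ell$-anticyclotomic extension of $K$, the valuation of the $p$-adic Abel--Jacobi image of generalised Heegner cycles eventually depends only on a sign. For non-split $p>k+1$ we find its contribution from $p$ in closed form, apart from anomalous primes in weight two. Burungale's non-vanishing conjecture follows for $\ell\ne p$ whenever $f$ does not have CM by $K$. We show that the conjecture fails when $f$ has CM by $K$ and $\ell$ is inert.
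\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Washington's theorem on Dirichlet $L$-values suggests a principle: the $p$-adic valuation of an arithmetic invariant should stabilise under twists by characters of growing $\ell$-power order, for $\ell\neq p$. For a self-dual Rankin--Selberg convolution with root number $-1$, the invariant to consider is the $p$-adic Abel--Jacobi image of the generalised Heegner cycle of Bertolini--Darmon--Prasanna \cite{BDP}. Burungale \cite{Bu1} found its generic valuation when $p$ splits in the underlying imaginary quadratic field and the newform is residually irreducible over that field. He conjectured generic non-vanishing without either assumption. The splitting of $p$ is essential to his method, which takes place on the ordinary locus of the modular curve. In this article we remove both assumptions.

Let $p$ be an odd prime. Fix embeddings of $\overline\Q$ into $\C$ and $\C_p$, and normalise the valuation by $v_p(p)=1$. Let $K$ be an imaginary quadratic field with integer ring $\cO$ and quadratic character $\kappa$, and let $\fp\mid p$ be the prime given by the embedding. Put $\cO_b=\Z+b\cO$. Let $f=\sum a_n\mathbf q^n\in S_k(\Gamma_0(N),\epsilon)$ be a normalised newform of weight $k=r+2\ge2$ with $p\nmid N$. We assume:
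\begin{itemize}
\item[(Hg)] there is an ideal $\fN\subset\cO$ with $\cO/\fN\simeq\Z/N\Z$.
\end{itemize}
Let $\fN_\epsilon$ be the divisor of $\fN$ whose norm is the conductor $N_\epsilon$ of $\epsilon$.

Fix $0\le j\le r$. For $b$ prime to $pN$, let $\Sigma(b)$ be the set of Hecke characters $\chi$ over $K$ such that
\begin{itemize}
\item[(C1)] $\chi$ has infinity type $(r+1-j,1+j)$, and $\chi(m\cO)=\epsilon(m)m^k$ for $m\in\Z$ prime to $bN$;
\item[(C2)] $\chi$ has conductor $b\fN_\epsilon$;
\item[(C3)] the local signs of $(f,\chi^{-1})$, normalised as in \cite[\S4.1]{BDP}, are $+1$ at all finite primes.
\end{itemize}
Let $A$ be an elliptic curve with CM by $\cO$, and $t_A$ a generator of $A[\fN]$. Let $\omega_A$ generate the differentials of a model with good reduction at our $p$-adic place. Let $\eta_A\in H^1_{dR}(A)$ be the other $K$-eigenvector, scaled so that $\langle\omega_A,\eta_A\rangle=1$. An isogeny $\varphi$ from $A$ of degree prime to $N$ defines a generalised Heegner cycle $\Delta_\varphi$. For $\chi\in\Sigma(b)$ put
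\begin{equation}\label{AJ}
\AJ(\chi)=\sum_{[\fa]\in\Pic(\cO_b)}\chi^{-1}(\fa)\mathrm N(\fa)\cdot
\AJ_p(\Delta_{\varphi_\fa\varphi_b})(\omega_f\wedge\omega_A^j\eta_A^{r-j}).
\end{equation}
Here $\AJ_p$ is the $p$-adic Abel--Jacobi map, $\varphi_b:A\to A_b$ is a cyclic isogeny of degree $b$ onto a curve with endomorphism ring $\cO_b$, and $\varphi_\fa$ is the quotient by $A_b[\fa]$. The choices affect $\AJ(\chi)$ only by a $p$-adic unit. In weight two, $\AJ(\chi)$ is the $p$-adic logarithm of a Heegner point.

Fix $\eta\in\Sigma(c)$ for some $c$ prime to $pN$, and a prime $\ell\nmid pN$. Let $\mathfrak X_\ell$ be the set of finite order characters of the Galois group of the $\Z_\ell$-anticyclotomic extension of $K$. If $\nu\in\mathfrak X_\ell$ has conductor $\ell^n$ and $\ell$ is unramified in $K$, put $\sgn(\nu)=\kappa(\ell)^n$. For ramified $\ell$ the sign is defined in \eqref{sign}. Put
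\[
m_K(f)=\inf\{v_p(a_q): q\nmid pN\text{ a prime inert in }K\}.
\]
This is finite exactly when $f$ does not have CM by $K$.

To each prime $q\neq p,\ell$ we attach a local invariant $\mu_q$ in \S3.1. If $\zeta_q$ generates the finite group $\eta(\cO_q^\times)$, then by Lemma \ref{local}
\begin{equation}\label{muq}
\begin{cases}
\mu_q=\min\{v_p(a_q),\,v_p(\zeta_q-1)\}&\text{if $q$ is inert and $\ord_q(c)=1$},\\
0\le\mu_q\le v_p(\zeta_q-1)&\text{if $q$ is ramified and $q\mid N_\epsilon$},\\
\mu_q=0&\text{otherwise}.
\end{cases}
\end{equation}
There is also an invariant $\mu_p$, defined in \S4. It does not depend on $\ell$, and depends on $\eta$ only through $j$ and, for ramified $p$, the value $\eta(\fp)$.

\begin{thmA}
There are $\mu^+,\mu^-\in\Q\cup\{\infty\}$ such that
\[
v_p(\AJ(\eta\nu))=\mu^{\sgn(\nu)}\qquad\text{for all but finitely many }\nu\in\mathfrak X_\ell .
\]
They have the following properties.
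\begin{enumerate}
\item $\min\{\mu^+,\mu^-\}=\mu_p+\sum_{q\neq p,\ell}\mu_q<\infty$.
\item If $f$ does not have CM by $K$, both are finite and $|\mu^+-\mu^-|\le m_K(f)$.
\item If $f$ has CM by $K$, exactly one of them is infinite.
\end{enumerate}
\end{thmA}

\begin{thmB}
\begin{enumerate}
\item If $p$ splits in $K$, then
\[
\mu_p=v_p(j!)+\max\{0,\ j+1-v_p(a_p),\ 2j+1-r\}.
\]
\item Let $p>k+1$ be inert, and put $D=\epsilon(p)p^r(p+1)^2-a_p^2$. If $k=2$, suppose that $v_p(D)=0$. Then
\[
\mu_p=1+\min\{r,\ j+v_p(a_p)\}-v_p(D).
\]
\item Let $p>k+1$ be ramified, and put $D'=(1+p^{-1})\eta(\fp)-a_p$. If $k=2$, suppose that $v_p(D')=0$. Then
\[
\mu_p=\frac j2+\min\Big\{\frac12+v_p(\beta),\ 1-v_p(D')\Big\},\qquad
\beta=\int_0^1(1-y)^j(1+y)^{r-j}\,dy .
\]
\end{enumerate}
\end{thmB}

Suppose that the residual representation of $f$ is absolutely irreducible over $K$. It is then not isomorphic to its twist by $\kappa$, so $m_K(f)=0$. If also the $\zeta_q$ in \eqref{muq} have order prime to $p$, we get $v_p(\AJ(\eta\nu))=\mu_p$ for all but finitely many $\nu$. For split $p$ this is \cite[Thm.~A, Thm.~4.6]{Bu1}: the maximum in Theorem B(1) is minus the generic valuation of the Euler factor there.

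\begin{corA}
If $f$ does not have CM by $K$, then $\AJ(\eta\nu)\ne0$ for all but finitely many $\nu\in\mathfrak X_\ell$. If $f$ has CM by $K$ and $\ell$ is inert, then $\AJ(\eta\nu)=0$ for all $\nu$ of conductor $\ell^n$ with $n$ large and of one parity.
\end{corA}

This is immediate from Theorem A. The first assertion is \cite[Conj.~C]{Bu1} for such $f$ and $\ell\neq p$. (The conjecture also allows cycles with two unequal parameters, which reduce to ours as in the proof of \cite[Thm.~4.6]{Bu1}.) The second assertion disproves the conjecture as stated. For an example, take $K=\Q(\sqrt{-7})$, the CM newform of weight $3$ and level $7$, the character $\eta(\alpha\cO)=\big(\frac{\alpha}{\sqrt{-7}}\big)\alpha^2\bar\alpha$, the prime $\ell=3$, and any odd $p\ne3,7$.

The strategy for non-split $p$ is as follows. The CM points lie in supersingular discs, where the $p$-depleted forms and Fourier expansions used in \cite{Bu1} are not available. We work with the Coleman primitive of $f$ itself. Its values at the canonical lifts of supersingular curves form a continuous $p$-adic automorphic form $\Phi_f$ on the definite quaternion algebra ramified at $p$, and $\AJ(\chi)$ is a toric period of $\Phi_f$. The equidistribution theorem of Cornut--Vatsal \cite{CV} then identifies the generic valuation with that of a toric form. Next we show that the oscillation of $\Phi_g$, for $g$ in the representation generated by $f$, is a constant multiple of the sup norm of the Kirillov function of $g$. This replaces the $q$-expansion principle and needs no residual hypothesis. The constant is non-zero because differentiating $\Phi_f$ along the quaternion group at $p$ recovers $f$. We compute it by solving Coleman's Frobenius equation at supersingular points.

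Several ingredients are borrowed. Evaluating modular forms on the quaternionic double coset goes back to Serre \cite{Se} and, $p$-adically, to Howe \cite{Howe}. The Galois average is Sinnott's, as used by Vatsal \cite{V} and Hida \cite{Hi1}. Toric forms and invariants like $\mu_q$ are due to Hsieh \cite{Hs}. The comparison of norms combines the usual proof of Ihara's lemma for definite quaternion algebras with integral Kirillov models (cf.~\cite{Vi}). The vanishing of a CM test vector on half of the components was observed for Shimura sets in \cite{BHTY}. For split $p$ we follow \cite{Bu1}, which rests on Hida's Zariski density theorem \cite{Hi1}. The original proof of that theorem has a gap \cite{Hi2}, and Ohta \cite{O} has given a proof for elliptic modular curves. We include a short proof of the version we need, in the style of Edixhoven \cite{E}.

For $\ell=p$ split in $K$, non-vanishing is studied in \cite{Bu2,CH}. The results of \cite{C,V,Ho} concern Heegner points and \'etale classes, and are proved by reduction at auxiliary primes. In weight two, transcendence theory passes from non-torsion points to non-zero logarithms \cite{BSW}, but it does not control valuations; that article also describes vanishing logarithms in the CM case. For non-split $p$, Andreatta--Iovita \cite{AI} relate Abel--Jacobi images to $p$-adic $L$-values at characters ramified at $p$. We know of no earlier determination of the valuation over a $\Z_\ell$-tower for non-split $p\neq\ell$.

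We do not treat $\ell=p$ or $p\mid Nc$. For non-split $p$ the exceptional set is not effective, as it depends on Ratner's theorem. For the primes excluded in Theorem B, Theorem A still applies, but we have no closed formula for $\mu_p$.

In \S2 we construct $\Phi_f$, and in \S3 we study its toric periods. Theorem A is proved in \S4 and Theorem B in \S5. The appendix contains the local computation \eqref{muq}.

\subsection*{Notation}
Let $R$ be the valuation ring of $\C_p$, $\fm$ its maximal ideal, $\F$ its residue field and $W=W(\F)$. A \emph{unit} of $\C_p$ means an element of $R^\times$. We write $\A$ for the finite ad\`eles of $\Q$ away from $p$, and a hat for tensor product with $\widehat\Z$. Put $G=\GL_2(\A)$, $T=(K\otimes\A)^\times$ and $u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. The pairing on $\Sym^rH^1_{dR}$ satisfies $\langle v^r,v_1\cdots v_r\rangle=\prod\langle v,v_i\rangle$, and we put $\bv=\omega_A^j\eta_A^{r-j}$. If $N\le4$, we add an auxiliary level prime to $p$ whenever a fine moduli space is needed.

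\section{Modular curves and modular forms}

This section expresses $\AJ(\chi)$ as a toric period of a function on a space of CM lifts.

\subsection{CM points}
The curve $A$ has a model with good reduction over $\cW=W\cdot\cO_\fp$ (cf.~\cite{G}). Let $\cX$ be the set of triples $(E,\lambda,\iota)$, up to prime-to-$p$ isogeny, where $E$ is an elliptic curve over $\cW$,
\[
\lambda:\A^2\simeq V^{(p)}E,\qquad \iota:A[p^\infty]\simeq E[p^\infty].
\]
By the Serre--Tate theorem, reduction identifies $\cX$ with the analogous set over $\F$. So $J\times G$ acts on $\cX$ from the right, where $J=\mathrm{Aut}(A_\F[p^\infty])$.

We fix a base point $x_A=(A,\lambda_A,\mathrm{id})$ by choosing a basis of each $T_qA\simeq\cO_q$. For $q\nmid N$ it is $(\theta_q,1)$, where $\cO_q=\Z_q[\theta_q]$ and $\theta_q$ is a uniformiser if $q$ ramifies. For $q\mid N$ its first vector induces $t_A$. This embeds $T$ in $G$. Comparison of Weil pairings gives a map
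\[
\nr:\cX\to\Q_{>0}^\times\backslash\widehat\Q^\times,\qquad \nr(x_A)=1,\quad \nr(xh)=\nr(x)\det h\quad(h\in G).
\]
Let $\cX^\pm$ be the subset where $\kappa\circ\nr=\pm1$.

If $p$ splits, $\cX$ is the set of $\F$-points of the Igusa tower with group $J=\Z_p^\times\times\Z_p^\times$. By Igusa's theorem the fibres of $\nr$ are its connected components. If $p$ does not split, $B=\mathrm{End}^0(A_\F)$ is the quaternion algebra ramified at $p$ and $\infty$. Then $\cX=B^\times\backslash\widehat B^\times$ is compact, $x_A$ is the trivial coset, and $\nr$ is the reduced norm (cf.~\cite{Se,Howe}).

\subsection{Modular forms}
A cusp form $g$ of weight $k$ and level prime to $p$ gives a differential $\omega_g$ with values in $\Sym^rH^1_{dR}$. The group $G$ acts by $(h\omega_g)(E,\lambda)=\omega_g(E,\lambda h)$. Let $\pi=\bigotimes'_{q\ne p}\pi_q$ be the irreducible representation over $\C_p$ generated by $f=\otimes f_q$. Its central character takes unit values.

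Fix a character $\psi=\prod\psi_q$ of $\A$ with $\ker\psi_q=\Z_q$. The Kirillov model attaches to $g\in\pi$ a function $W_g$ on $\A^\times$, with
\[
W_{u(x)\diag(a,1)g}(y)=\psi(xy)W_g(ay).
\]
The model of $\pi_q$ contains $C_c^\infty(\Q_q^\times)$, and each $u(x)-1$ maps it into this subspace. The function $W_{f_q}$ is supported in $\Z_q$, takes values in $R$, and takes unit values on $\Z_q^\times$. For $q\nmid N$ it equals $1$ on $\Z_q^\times$. Put
\[
\sw(g)=\inf_y v_p(W_g(y)),
\]
and use the same notation on $\pi_q$. Then $\sw(\otimes g_q)=\sum\sw(g_q)$ and $\sw(f)=0$.

\subsection{Coleman primitives}
Put $\cP(X)=X^2-a_pX+\epsilon(p)p^{r+1}$. By the Eichler--Shimura relation, $\cP(\mathrm{Frob})$ kills the class of $\omega_g$ for $g\in\pi$. Let $F_g$ be the Coleman primitive of $\omega_g$ (\cite{Col}, \cite[\S3.6]{BDP}). It is a section of $\Sym^rH^1_{dR}$, analytic on each non-cuspidal residue disc, with $\nabla F_g=\omega_g$. For any overconvergent lift $\sigma$ of Frobenius on an affinoid, $\cP(\sigma^*)F_g$ is rigid analytic there. If $r=0$, we require that $F_g$ vanish at the cusps, which is possible by the Manin--Drinfeld theorem. Being unique, $F_g$ is linear in $g$ and equivariant for $G$ and for Galois actions.

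If $E$ has a canonical subgroup, with quotient map $\phi:E\to E'$, put $(\sV F)(E,\lambda)=\phi^*F(E',\phi\lambda)$. On the ordinary locus put $F_g^\flat=\epsilon(p)^{-1}p^{-r-1}\cP(\sV)F_g$. Let $f^{(p)}=\sum_{p\nmid n}a_n\mathbf q^n$ and $d=\mathbf q\frac{d}{d\mathbf q}$.

\begin{thm}[Bertolini--Darmon--Prasanna]\label{BDP}
\begin{enumerate}
\item For an isogeny $\varphi:A\to A'$ of degree prime to $N$,
\[
\AJ_p(\Delta_\varphi)(\omega_f\wedge\bv)=\langle\varphi^*F_f(A',\varphi t_A),\bv\rangle .
\]
\item On the ordinary locus, let $\omega$ be an invariant differential and $\omega'$ the unit root vector with $\langle\omega,\omega'\rangle=1$. For $0\le i\le r$, the function $\langle F_f^\flat,\omega^i\omega'^{\,r-i}\rangle$ is the $p$-adic cusp form $i!\,d^{-1-i}f^{(p)}$.
\end{enumerate}
\end{thm}

See \cite[Props.~3.18, 3.21, 3.24]{BDP}. Part (1) does not use the splitting of $p$. For ramified base fields, see the proof of the $p$-adic Gross--Zagier formula in \cite{AI}.

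If $p$ is not inert, each triple in $\cX$ has the canonical subgroup $\iota(A[\fp])$; in this case put $\rho=\eta(\fp)/p$. Choose $e\in\overline\Q_p$ of valuation $\min\{0,\,v_p(a_p)-j-1,\,r-1-2j\}$. For $g\in\pi$ define
\[
\Phi_g(E,\lambda,\iota)=\langle\iota^*\widetilde F_g(E,\lambda),\bv\rangle,\qquad
\widetilde F_g=\begin{cases}F_g&p\text{ inert},\\ (1+\rho^{-1}\sV)F_g&p\text{ ramified},\\ e^{-1}F_g^\flat&p\text{ split}.\end{cases}
\]
Let $\Phi^0_g$ be the same function formed with $F_g$. We have $\Phi_{hg}(x)=\Phi_g(xh)$ for $h\in G$.

Suppose that $p$ splits. On each component of the Igusa tower, $\Phi_f$ is a unit multiple of $e^{-1}j!\,d^{-1-j}f^{(p)}$. Hence every $\Phi_g$ is a cuspidal $p$-adic modular function.

Suppose that $p$ does not split. The group $J$ acts on $H^1_{dR}(A)$ through crystalline cohomology. We identify an element of $J$ with the inverse of its pull-back action. The subgroup $J^1$ of norm one is then open in a $\Q_p$-form of $\SL(H^1_{dR}(A))$. Given $x=(E,\lambda,\iota)$, parallel transport and $\iota^*$ identify the de Rham bundle on the residue disc of $x$ with the constant bundle $H^1_{dR}(A)$. For $\gamma\in J$, the curve $E_\gamma$ underlying $x\gamma$ lies in the same disc, depends continuously on $\gamma$, and has Hodge line $\C_p\gamma\omega_A$ (cf.~\cite{GH}). By definition $\Phi_g(x\gamma)=\langle\gamma^{-1}\widetilde F_g(E_\gamma),\bv\rangle$. Thus $\Phi_g$ is continuous on $\cX$, and
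\begin{equation}\label{disc}
\Phi_g(x\gamma)=\big\langle\widetilde F_g(E_\gamma),(\gamma\omega_A)^j(\gamma\eta_A)^{r-j}\big\rangle\qquad(\gamma\in J^1).
\end{equation}
The same formula holds for $\Phi^0_g$ and $F_g$.

\section{Anticyclotomic toric periods}

This section proves that the valuation of $\AJ(\eta\nu)$ eventually depends only on $\sgn(\nu)$.

\subsection{Galois average}
Let $\xi:T\to R^\times$ be the smooth character such that $\xi(\alpha)=\alpha^{r-j}\bar\alpha^j$ for $\alpha\in K^\times$ prime to $p$, and $\xi(t)=\eta(\fa)/\mathrm N(\fa)$ if $t$ is trivial at the primes dividing $cN$ and generates $\fa$. Let $c'$ be the prime-to-$\ell$ part of $c$. For $\nu$ of large conductor $\ell^n$, put $b=c'\ell^n$, $\varsigma=(\diag(q^{\ord_qb},1))_q\in G$ and
\[
P(\nu)=\sum_{[t]\in\Pic(\cO_b)}\xi\nu(t)\,\Phi_f(x_At\varsigma),\qquad t\in T.
\]

\begin{lm}\label{period}
The summand depends only on $[t]$, and for ramified $p$ only on $[t]$ modulo $[\fp]$. There is $n_0\ge3$ such that, for all $\nu$ of large conductor and all $a\equiv1\bmod\ell^{n_0}$,
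\[
v_p(\AJ(\eta\nu))=v_p(P(\nu^a)).
\]
\end{lm}

\begin{proof}
Put $\chi=\eta\nu$. By Theorem \ref{BDP}(1), the term of \eqref{AJ} indexed by $\fa$ is
\[
\chi^{-1}(\fa)\mathrm N(\fa)\langle(\varphi_\fa\varphi_b)^*F_f,\bv\rangle .
\]
By (C1) and (C2) this depends only on the class of $\fa$, whether or not $\fa$ is prime to $p$. The curve $A_b/A_b[\fa]$ corresponds to an id\`ele generating $\fa^{-1}$. So up to a unit, $\AJ(\chi)$ is the sum $P(\nu)$ formed with $\Phi_f^0$. Applying $\sV$ to $F_f$ replaces the term of $\fa$ by $\rho\nu(\fp)$ times the term of $\fa\fp$.

If $p$ ramifies, then $[\fp]^2=1$ and $\nu(\fp)=1$. This gives the invariance under $[\fp]$, and shows that $P(\nu)$ is $2\AJ(\chi)$ up to a unit. If $p$ splits, the ratio $P(\nu)/\AJ(\chi)$ is $e^{-1}p^{-r-1}\cP(\rho\nu(\fp))$ up to a unit. As $v_p(\rho)=r-j$, this is a polynomial in $\nu(\fp)$ with integral coefficients and non-zero reduction. The order of $\nu(\fp)$ is prime to $p$ and tends to infinity with $n$, so the ratio is a unit for large $n$. Hence $v_p(\AJ(\eta\nu))=v_p(P(\nu))$ in all cases.

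Choose a finite extension $L/\Q_p$ containing $K$ and the values of $\eta$, over which $A$, $t_A$, $\omega_A$ and $\omega_f$ are defined. An element $\sigma$ of the absolute Galois group of $L$ acts on $V^{(p)}A$ by some $t_\sigma\in T$. It therefore sends $\Phi_f^0(x_Ah)$ to $\Phi^0_f(x_At_\sigma h)$ for $h\in G$. So $\sigma(\AJ(\eta\nu))$ is a unit multiple of $\AJ(\eta\nu^\sigma)$. The $\ell$-adic cyclotomic character of $L$ has open image, which gives $n_0$.
\end{proof}

Consider the group
\[
\Gamma=\varprojlim_n\Pic(\cO_{c'\ell^n})=\widehat K^\times\big/K^\times\widehat\Q^\times\textstyle\prod_{q\ne\ell}\cO_{c,q}^\times .
\]
Its torsion subgroup $\Delta$ is finite, and $\mathfrak X_\ell$ is the dual of $\Gamma/\Delta\simeq\Z_\ell$. Since $K\cap\Q_\ell=\Q$ in $K\otimes\Q_\ell$, the group $\bigoplus_{q\ne\ell}K_q^\times/\Q_q^\times\cO_{c,q}^\times$ embeds in $\Gamma$. Its intersection with $\Delta$ is $\prod_{q\neq\ell}\Delta_q$, where $\Delta_q$ is the torsion subgroup of the $q$-th summand. The group $\Delta_p$ is generated by $[\fp]$ if $p$ ramifies, and is trivial otherwise. Choose representatives $\delta_1=1,\dots,\delta_d\in T$ for $\Delta/\prod\Delta_q$. By construction,
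\begin{equation}\label{indep}
\text{the $\ell$-components of the $\delta_i$ are distinct modulo }K^\times\Q_\ell^\times.
\end{equation}

Define the \emph{toric form} $\bff=\otimes\bff_q\in\pi$ as follows. The vector $\bff_\ell$ has as Kirillov function the indicator function of $1+\ell^{n_0}\Z_\ell$. For $q\ne p,\ell$, put
\[
\bff_q=\sum_{t\in\Delta_q}\xi(t)\,t\diag(q^{\ord_qc},1)f_q,\qquad \mu_q=\sw(\bff_q).
\]
Note that $u(1/\ell)\in\GL_2(\Q_\ell)$ acts on $\bff$ by $\psi_\ell(1/\ell)$, and that $\psi_\ell(1/\ell)-1$ is a unit. Finally put
\begin{equation}\label{mupm}
\mu^\pm=\inf_{x\in\cX^\pm}v_p(\Phi_\bff(x)).
\end{equation}
The infimum is attained. For non-split $p$ this follows from compactness. For split $p$ it holds because $\Phi_\bff$ is bounded and defined over a discretely valued field.

For $q\nmid pN$, $m\ge0$ and $y\in\Z_q$ with $1+y\theta_q\in\cO_q^\times$, the lattice $(1+y\theta_q)(\Z_q+q^m\cO_q)$ has the basis $(q^m\theta_q,1+y\theta_q)$. Hence
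\begin{equation}\label{lattice}
(1+y\theta_q)\diag(q^m,1)f_q=\begin{pmatrix}q^m&y\\0&1\end{pmatrix}f_q .
\end{equation}
Let $U_n$ be the image of $(\Z_\ell+\ell^n\cO_\ell)^\times$ in $\Gamma$. For large $n$ we have $U_n\simeq\Z_\ell$ and $U_{n+1}=U_n^\ell$, and $x\mapsto1+\ell^nx\theta_\ell$ is an isomorphism $\ell^{-n_0}\Z_\ell/\Z_\ell\simeq U_{n-n_0}/U_n$. So if $\nu$ has large conductor $\ell^n$, there is $a_\nu\in\Z_\ell^\times$ with $\nu(1+\ell^nx\theta_\ell)=\psi_\ell(-a_\nu x)$ for these $x$. Put
\begin{equation}\label{sign}
\varsigma_\nu=\diag(\ell^n/a_\nu,1)\in\GL_2(\Q_\ell),\qquad \sgn(\nu)=\kappa_\ell(\ell^n/a_\nu).
\end{equation}
Then $x_AT\varsigma_\nu\subset\cX^{\sgn(\nu)}$.

\begin{prop}\label{average}
For all but finitely many $\nu\in\mathfrak X_\ell$,
\[
v_p(\AJ(\eta\nu))=\min_{t\in T}\,v_p\Big(\sum_{i=1}^d\xi(\delta_i)\Phi_\bff(x_At\delta_i\varsigma_\nu)\Big).
\]
\end{prop}

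\begin{proof}
Let $C=\Delta\times U_{n-n_0}/U_n$ be the kernel of $\nu^{\ell^{n_0}}$ in $\Pic(\cO_b)=\Gamma/U_n$. As $a$ runs over $1+\ell^{n_0}\Z_\ell$, the character $\nu^{a-1}$ runs over all characters of the $\ell$-group $\Pic(\cO_b)/C$. Since $\ell\ne p$, Fourier inversion on this group preserves the least valuation. By Lemma \ref{period}, $v_p(\AJ(\eta\nu))$ is therefore the least valuation of a partial sum of $P(\nu)$ over a coset $tC$.

In such a partial sum, the sum over $\Delta_q$ produces $\bff_q$ for $q\ne p,\ell$. The sum over $\Delta_p$ produces a factor $1$ or $2$. By \eqref{lattice}, the sum over $U_{n-n_0}/U_n$ produces
\[
\diag(\ell^n,1)\sum_{x\in\ell^{-n_0}\Z_\ell/\Z_\ell}\psi_\ell(-a_\nu x)u(x)f_\ell=\ell^{n_0}\varsigma_\nu\bff_\ell ,
\]
as one sees in the Kirillov model. What remains is the sum over the $\delta_i$.
\end{proof}

\subsection{Linear independence}
We use the following consequence of Ratner's theorem.

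\begin{thm}[Cornut--Vatsal {\cite[Cor.~2.10]{CV}}]\label{CV}
Let $B\supset K$ be a definite quaternion algebra over $\Q$ split at $\ell$, with reduced norm $\nr:B^\times\backslash\widehat B^\times\to\Q^\times_{>0}\backslash\widehat\Q^\times$. Let $U\subset\widehat B^\times$ be a compact open subgroup, and let $\delta_1,\dots,\delta_d\in\widehat K^\times$ satisfy \eqref{indep}. The following holds for all $h\in B_\ell^\times$ outside finitely many classes in $K^\times\backslash\widehat B^\times/U$. If $x_1,\dots,x_d\in B^\times\backslash\widehat B^\times$ and $t_0\in\widehat K^\times$ satisfy $\nr(x_i)=\nr(t_0\delta_ih)$ for all $i$, then there is $t\in\widehat K^\times$ with $x_iU=B^\times t\delta_ihU$ for all $i$.
\end{thm}

\begin{prop}\label{stable}
We have $v_p(\AJ(\eta\nu))=\mu^{\sgn(\nu)}$ for all but finitely many $\nu\in\mathfrak X_\ell$.
\end{prop}

\begin{proof}
Proposition \ref{average} gives the inequality $\ge$. Fix a sign $\varepsilon$ with $\mu^\varepsilon<\infty$. Divide $\Phi_\bff$ by an element of valuation $\mu^\varepsilon$, and let $\Theta:\cX^\varepsilon\to\F$ be the reduction. Choose $x$ with $\Theta(x)\neq0$ and put $x'=xu(1/\ell)$. Then $\nr(x')=\nr(x)$ and $\Theta(x')\ne\Theta(x)$. We must show that the relation
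\begin{equation}\label{relation}
\sum_i\xi(\delta_i)\Theta(x_At\delta_i\varsigma_\nu)=0\quad\text{for all }t\in T
\end{equation}
holds for only finitely many $\nu$ of sign $\varepsilon$. For such $\nu$, class field theory gives $t_0\in\widehat K^\times$ with $\mathrm N(t_0)\det\varsigma_\nu=\nr(x)$. Recall also that $K^\times T$ is dense in $\widehat K^\times$.

\smallskip
\emph{Non-split $p$.} The function $\Theta$ is invariant under a compact open subgroup $U$. As the conductor grows, $\varsigma_\nu$ leaves every finite subset of $K^\times\backslash\widehat B^\times/U$. By Theorem \ref{CV}, the two tuples
\[
(x,t_0\delta_2\varsigma_\nu,\dots,t_0\delta_d\varsigma_\nu),\qquad(x',t_0\delta_2\varsigma_\nu,\dots,t_0\delta_d\varsigma_\nu)
\]
then both occur in \eqref{relation} modulo $U$. This forces $\Theta(x)=\Theta(x')$, a contradiction.

\smallskip
\emph{Split $p$.} Now $\Theta$ is a regular function on a union $I$ of components of a finite layer of the Igusa tower. It is non-constant on the component $I_1$ containing $x$. Suppose that \eqref{relation} holds for infinitely many $\nu$. Let $\Xi\subset I^d$ be the set of tuples occurring in these relations with first coordinate in $I_1$. Let $Z$ be the Zariski closure of the set of their modular invariants in affine $d$-space. It suffices to show that $\dim Z=d$. For then the closure of $\Xi$ contains a component $I_1\times\dots\times I_d$ of $I^d$, and \eqref{relation} makes $\Theta$ constant on $I_1$.

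The curves in a tuple attached to $\nu$ are ordinary with endomorphism ring $\cO_{\ell^n}$. So $Z$ is infinite, and each modular invariant occurs in only finitely many tuples. Let $V$ be a component of $Z$ of maximal dimension. Its generic point gives non-isotrivial elliptic curves $E_1,\dots,E_d$ over $\F(V)$.

No two of them are geometrically isogenous. Otherwise, for some $i\neq i'$, infinitely many tuples would have an isogeny of a fixed degree between these two coordinates. Isogenies lift to canonical lifts. So for infinitely many $n$, the class of $\delta=\delta_i/\delta_{i'}$ in $\Pic(\cO_{\ell^n})$ would contain an integral invertible ideal of fixed norm. Away from $\ell$ there are finitely many possibilities for this ideal. At $\ell$ it has a generator in $\Q_\ell^\times(1+\ell^{n-a}\cO_\ell)$, with $a$ independent of $n$. Letting $n\to\infty$ gives $\delta_\ell\in K^\times\Q_\ell^\times$, contrary to \eqref{indep}.

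Choose a prime $q\neq p,\ell$ which splits in $K$ and is congruent to $1$ modulo the level of $I$. The monodromy group of $\prod T_qE_i$ over $\F(V)$ is open in $\SL_2(\Z_q)^d$. Indeed, each projection is open by Igusa's theorem. If the Lie algebra were smaller than $\mathfrak{sl}_2^d$, Goursat's lemma would make two of the $V_qE_i$ isomorphic over a finite extension. The arithmetic Galois group acts on the line of such maps by a character, which is quadratic by comparison of determinants. Zarhin's isogeny theorem \cite{Z} would then make the two curves geometrically isogenous.

Translation by a uniformiser at one prime above $q$ preserves $\Xi$. Hence for each $m$, a dense set of points of $V$ is related to $Z$ by cyclic $q^m$-isogenies in all coordinates. This is a closed condition, so there are cyclic subgroups $C_i\subset E_i$ of order $q^m$ such that the curves $E_i/C_i$ define a point $z$ of $Z$. By its transcendence degree, $z$ is a generic point of a component of $Z$. If $\dim Z<d$, some coordinate of $z$ is algebraic over the field generated by the others, of degree bounded independently of $m$. But an open subgroup of the corresponding factor $\SL_2(\Z_q)$ fixes the other coordinates, and moves this one through $\gg q^m$ values. This is a contradiction for large $m$.
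\end{proof}

\section{Non-triviality of the $p$-adic Abel--Jacobi image}

We now study $\mu^\pm$ and prove Theorem A. For $g\in\pi$, measure the oscillation of $\Phi_g$ by
\[
\so(g)=\inf\{v_p(\Phi_g(x)-\Phi_g(x')):x,x'\in\cX,\ \nr(x)=\nr(x')\},\qquad\text{and put}\quad\mu_p=\so(f).
\]
The function $\so$ is $G$-invariant and satisfies the ultrametric inequality.

\subsection{Non-triviality, I}

\begin{prop}\label{finite}
The invariant $\mu_p$ is finite. For split $p$ it is given by Theorem B(1).
\end{prop}

\begin{proof}
Let $p$ split, and let $q\ne p$ be a prime. Each component of the Igusa tower has a cusp fixed by $u(\Q_q)$. By the $q$-expansion principle, the infimum of $v_p(\Phi_g)$ on the component is that of the valuations of its Fourier coefficients at this cusp. The constant term is zero, and $u(\Q_q)$ acts on every other coefficient by a non-trivial character. Hence
\begin{equation}\label{qexp}
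\inf_\cX v_p(\Phi_g)=\inf_{x\in\Q_q}\inf_\cX v_p(\Phi_{(u(x)-1)g}),\qquad\text{and so}\qquad\so(g)=\inf_\cX v_p(\Phi_g).
\end{equation}
The form $d^{-1-j}f^{(p)}$ is integral with first coefficient $1$. Thus $\mu_p=v_p(j!)-v_p(e)$.

Let $p$ be non-split, and suppose that $\Phi_f$ is constant on the fibres of $\nr$. Fix $x=(E,\lambda,\iota)$. By the Kodaira--Spencer isomorphism, there is a coordinate $z$ near $E$ for which the Hodge line is spanned by $\omega_A+z\eta_A$. Write
\[
\nabla\widetilde F_f=\tilde f(z)(\omega_A+z\eta_A)^r\,dz .
\]
The left side is the differential of $f$ if $p$ is inert. If $p$ ramifies, it is the differential of the form $f(\mathbf q)+\rho^{-1}\epsilon(p)p^{r+1}f(\mathbf q^p)$ of level $\Gamma_1(N)\cap\Gamma_0(p)$. In both cases this is a non-zero form on a connected curve, so $\tilde f\neq0$.

By \eqref{disc}, the function $\gamma\mapsto\Phi_f(x\gamma)$ on $J^1$ extends near $1$ to an analytic function on $\SL(H^1_{dR}(A))$. The Lie algebra of $J^1$ spans $\mathfrak{sl}_2$ over $\C_p$, so the extension is constant. In particular $G_j$ is constant, where
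\[
G_i(z)=\langle\widetilde F_f(z),(\omega_A+z\eta_A)^i\eta_A^{r-i}\rangle .
\]
But $G_0'=\tilde f$, and $G_i'=iG_{i-1}$ for $i\ge1$. So $G_j^{(j+1)}=j!\tilde f\neq0$, a contradiction.
\end{proof}

\subsection{Non-triviality, II}

\begin{prop}\label{kirillov}
For all $g\in\pi$ we have $\so(g)=\mu_p+\sw(g)$. In particular $\sw$ is $G$-invariant.
\end{prop}

\begin{proof}
We first claim that, for every prime $q\ne p$,
\begin{equation}\label{unip}
\sw(g)=\inf_{x\in\Q_q}\sw((u(x)-1)g),\qquad \so(g)=\inf_{x\in\Q_q}\so((u(x)-1)g).
\end{equation}
The first identity holds because $\psi_q(xy)-1$ is a unit whenever it is non-zero. For split $p$ the second follows from \eqref{qexp}.

For non-split $p$, let $m\ge\so(g)$ be the infimum in the second identity. The $h\in\GL_2(\Q_q)$ with $\so((h-1)g)\ge m$ form an open subgroup containing $u(\Q_q)$. Such a subgroup contains $\SL_2(\Q_q)$. For fixed $x\in\cX$, it follows that
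\[
h\mapsto\Phi_g(xh)-\Phi_g(x)
\]
is a homomorphism from $\SL_2(\Q_q)$ to $\C_p/\{v_p\ge m\}$. It is trivial, as $\SL_2(\Q_q)$ is perfect. By strong approximation $x\SL_2(\Q_q)$ is dense in the fibre of $\nr$ through $x$. Hence $\so(g)\ge m$, which proves \eqref{unip}.

Now fix a finite non-empty set $S$ of primes other than $p$, and consider the vectors with component $f_q$ at every $q\notin S$. Among them are the vectors given by $C_c^\infty(\Q_S^\times)$ in the Kirillov model. Let $\mathbb I_U$ be the indicator function of a compact open set $U\subset\Q_S^\times$. By Fourier inversion, multiplication by $\mathbb I_U$ acts on each vector as an $R$-linear combination of operators $u(x)$. So it does not decrease $\so$. For disjoint $U_i$ we get
\[
\so\Big(\sum_i c_i\mathbb I_{U_i}\Big)=\min_i\big(v_p(c_i)+\so(\mathbb I_{U_i})\big).
\]
The quantity $\so(\mathbb I_U)$ is unchanged when $U$ is translated in $\Q_S^\times$. Any $U$ is covered by finitely many translates of any non-empty $U'$, so $\so(\mathbb I_U)\ge\so(\mathbb I_{U'})$. Thus $\so(\mathbb I_U)$ is a constant $m_S$ for non-empty $U$, and $\so=m_S+\sw$ on $C_c^\infty(\Q_S^\times)$.

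Applying \eqref{unip} at each $q\in S$ extends this identity to all the vectors considered. Taking $g=f$ gives $m_S=\mu_p$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion is Proposition \ref{stable}. Since $u(1/\ell)-1$ multiplies $\bff$ by a unit, $\min\{\mu^+,\mu^-\}=\so(\bff)$. By Proposition \ref{kirillov} this equals $\mu_p+\sum\mu_q$, which is finite by Proposition \ref{finite} and Lemma \ref{local}. This proves (1).

Let $q\nmid p\ell cN$ be inert. A unit multiple of $a_q\bff$ is a sum of translates of $\bff$ by elements of $\GL_2(\Q_q)$ of determinant $q$. These elements interchange $\cX^+$ and $\cX^-$, so
\[
v_p(a_q)+\mu^\pm\ge\mu^\mp .
\]
By Chebotarev's theorem, omitting finitely many primes does not change $m_K(f)$. This proves (2).

Suppose that $f$ has CM by $K$. Then the discriminant of $K$ divides $N$, so $p$ and $\ell$ are unramified. Hence $\kappa\circ\nr$ is a locally constant function on the tower of modular curves of level prime to $p$. Since $\pi\simeq\pi\otimes\kappa$, multiplication by this function preserves $\pi$, by strong multiplicity one. By Schur's lemma it acts on Kirillov functions as multiplication by $\pm\prod\kappa_q$.

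Each $\bff_q$ is an eigenvector for multiplication by $\kappa_q$. This is clear if $q$ splits or $q=\ell$. Otherwise $\bff_q$ lies in the $\xi^{-1}$-eigenspace of $K_q^\times$. That space has dimension at most one \cite{T,Sa}, and it is preserved because $\kappa_q\circ\det$ is trivial on $K_q^\times$. Thus $\bff$ vanishes on all components of one sign. So does $F_\bff$, and the corresponding $\mu^\pm$ is infinite. Together with (1), this proves (3).
\end{proof}

\section{The valuation at non-split primes}

This section proves parts (2) and (3) of Theorem B. Throughout, $p$ is non-split, $p>k+1=r+3$, and $F=F_f$. Deligne's bound on $a_p$ shows that $D$ and $D'$ are non-zero.

\subsection{Integrality}
Let $y\in Y_1(N)(W)$, and let $M_y$ be the crystalline $H^1$ of its reduction. Put $\cL_y=\Sym^rM_y\otimes_WR$. On the residue disc of $y$, we regard $F$ as a function with values in $\cL_y[1/p]$. Choose a basis $e_0,e_1$ of $M_y$ such that $e_0$ spans the Hodge line of $y$. Near $y$ the Hodge line is spanned by $e_0+ze_1$, and
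\[
\omega_f=f_y(z)(e_0+ze_1)^r\,dz .
\]

\begin{lm}\label{tiny}
Let $\varpi\in R$ have valuation $\frac12$. The function $z$ identifies the closed disc of radius $|\varpi|$ about $y$ with $\varpi R$, and $f_y(0)\in R$. For $0\le i\le r$,
\[
\int_0^zf_y(z)z^i\,dz\in z^{i+1}\Big(\frac{f_y(0)}{i+1}+\varpi R\langle z/\varpi\rangle\Big).
\]
Moreover $f_y(0)$ is a unit for all $y$ above some supersingular point.
\end{lm}

\begin{proof}
In an integral parameter $u$ at $y$, parallel transport is given by Taylor series $\sum c_nu^n/n!$ with $c_n$ integral. Such series are closed under products and composition. They are closed under inversion if $c_0$ is a unit, and under reversion if $c_0=0$ and $c_1$ is a unit. By Kodaira--Spencer, $z$ is a series of the last kind. As $\frac12>\frac1{p-1}$, the first assertion follows, and $f_y(z)=\sum c_nz^n/n!$ with $c_n\in R$.

Since $i\le p-4$,
\[
v_p\big(n!\,(n+i+1)\big)\le v_p\big((n+i+1)!\big)\le\Big\lfloor\frac{n+p-4}{p-1}\Big\rfloor\le\frac{n-1}2\qquad(n\ge1).
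\]
This gives the estimate. Finally, $f$ is non-zero modulo $\fm$ and has weight less than $p-1$. So it is not divisible by the Hasse invariant $\mathrm{Ha}$, which has simple zeros at the supersingular points.
\end{proof}

By a \emph{chain} we mean a triple $(y,y',y'')$ of $W$-points in which the reduction of each point is the Frobenius image of the previous one. The Frobenius isogenies induce linear maps $\phi:\cL_{y''}\to\cL_{y'}\to\cL_y$. Put
\[
H=H(y,y',y'')=p^{-r-1}\big(\phi^2F(y'')-a_p\phi F(y')+\epsilon(p)p^{r+1}F(y)\big).
\]

\begin{lm}\label{H}
\begin{enumerate}
\item We have $H\in\cL_y$.
\item Suppose that $r\ge1$ and $v_p(a_p)>0$. For $y$ with supersingular reduction, $\langle H,e_0^r\rangle\bmod\fm$ depends only on the reductions of $y$ and $e_0$. It is non-zero at some supersingular point.
\end{enumerate}
\end{lm}

\begin{proof}
By Lemma \ref{tiny}, the values of $F$ at two $W$-points of a disc differ by an element of $\sum_ip^{i+1}Re_0^{r-i}e_1^i$. Since $\phi e_0$ is divisible by $p$, the map $\phi$ sends this module into $p^{r+1}\cL$. So changing the lifts in a chain changes $H$ by an element of
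\begin{equation}\label{change}
p\cL_y+a_p\cL_y+\phi\cL_{y'} .
\end{equation}
For a chain of ordinary points obtained by dividing by canonical subgroups, $H=\epsilon(p)F^\flat(y)$. This is integral by Theorem \ref{BDP}(2). Hence (1) holds for all ordinary chains.

Choose an overconvergent lift $\sigma$ of Frobenius on the affine curve $Y_1(N)_{/\Z_p}$. Then $H(y,\sigma y,\sigma^2y)=p^{-r-1}(\cP(\sigma^*)F)(y)$ is a rigid section on the locus of good reduction. It is integral at all ordinary $W$-points, whose reductions are Zariski dense. So it is an integral section. With \eqref{change} this proves (1).

For (2), the image of $\phi$ in $M_y/p$ is the fibre of a line bundle $\mathcal N\simeq\underline\omega^{-p}$. At supersingular points it is the Hodge line. Under our assumptions, pairing with $\mathcal N^r$ kills \eqref{change} modulo $\fm$. So the reduction of $H$ defines a section $h$ of $\underline\omega^{pr}$ which does not depend on the chains. By Theorem \ref{BDP}(2), $h=\epsilon(p)\mathrm{Ha}^r\,d^{-1}f^{(p)}$ on the ordinary locus. In particular $h$ is non-zero and regular at the cusps.

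The bundle $\underline\omega^{pr}$ is a Frobenius pull-back, so it has a canonical connection. As $f^{(p)}\equiv f$, Fourier expansions show that $\nabla h=\epsilon(p)\mathrm{Ha}^rf$. Thus $\nabla h$ vanishes to order at least $r$ at each supersingular point. Since $r<p$, a zero of $h$ at such a point has order at least $r+1$. If $h$ vanished at all of them, $h/\mathrm{Ha}^{r+1}$ would be a non-zero modular form of weight $r+1-p<0$. This is impossible.
\end{proof}

Let $y$ have supersingular reduction. The square of the Frobenius isogeny is then multiplication by $p$, up to an isomorphism. So we have chains $(y,y',\langle p\rangle y)$ and $(y',\langle p\rangle y,\langle p\rangle y')$, with $\phi^2=p^r$ and $F(\langle p\rangle y)=\epsilon(p)F(y)$. Let $H$ and $H'$ be the associated vectors. Applying $\phi$ to the definition of $H'$, we find
\begin{equation}\label{system}
\begin{aligned}
p^{r+1}H&=\epsilon(p)p^r(p+1)F(y)-a_p\phi F(y'),\\
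\epsilon(p)^{-1}p\,\phi H'&=(p+1)\phi F(y')-a_pF(y).
\end{aligned}
\end{equation}
Eliminating $\phi F(y')$ gives
\[
D\cdot F(y)=(p+1)p^{r+1}H+\epsilon(p)^{-1}pa_p\,\phi H'.
\]
We have $\phi M_{y'}=We_0+pWe_1$, so $\phi\cL_{y'}=\sum_ip^iRe_0^{r-i}e_1^i$. Therefore
\begin{equation}\label{bound}
v_p(F_i)\ge m_i,\quad\text{where}\quad F_i=\langle F(y),e_0^ie_1^{r-i}\rangle,\quad m_i=1+\min\{r,i+v_p(a_p)\}-v_p(D).
\end{equation}
Moreover $\langle\phi H',e_1^r\rangle$ is congruent modulo $p$ to a unit multiple of $\langle H',e_0'^{\,r}\rangle$, where $e_0'$ spans the Hodge line of $y'$. So if $r\ge1$ and $v_p(a_p)>0$, Lemma \ref{H}(2) gives
\begin{equation}\label{sharp}
v_p(F_r)=m_r\ \text{ on some supersingular disc;}\qquad v_p(F_0)=m_0\ \text{ on some such disc, if }v_p(a_p)<r.
\end{equation}
Each equality holds for every $W$-point $y$ of the disc in question.

We now make $J$ explicit. Write the maximal order of $B_p$ as $\Z_{p^2}[\Pi]$, with $\Pi\alpha=\bar\alpha\Pi$ and $\Pi^2=\tilde p\in p\Z_p^\times$. For inert $p$ take $\Z_{p^2}=\cO_p$. For ramified $p$ take $\Pi=\varpi$, a uniformiser of $\cO_p$ of trace zero. The crystalline $H^1$ of $A_\F$ has a basis $e_0,e_1$ of $\Z_{p^2}$-eigenvectors with
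\[
\Pi^*e_1=e_0,\qquad\Pi^*e_0=\tilde pe_1,\qquad\langle e_0,e_1\rangle=1.
\]
We use two families in $J$. For $\alpha\in\mu_{p^2-1}$, let $[\alpha]=\diag(\alpha,\bar\alpha)^{-1}$; it lies in $J^1$ if $\alpha\in\mu_{p+1}$. For $s\in\Z_{p^2}$, let $\gamma_s\in J^1$ be the map
\[
e_0\mapsto e_0+\tilde pse_1,\qquad e_1\mapsto e_1+\bar se_0,
\]
rescaled by an element of $1+p\Z_p$ so as to have determinant one.

Each $x\in\cX$ transports the basis $e_0,e_1$, with its pairing, to the residue disc of $x$. Let $y(x)$ be the $W$-point of this disc with Hodge line $We_0$, and put $f(x)=f_{y(x)}(0)$. Every supersingular disc occurs in this way.

\subsection{Inert primes}
Up to units, $(\omega_A,\eta_A)=(e_0,e_1)$. The curve underlying $x$ is $y(x)$, and $\Phi_f(x)=F_j$. So \eqref{bound} gives $\mu_p\ge m_j$. It remains to prove the opposite inequality.

Note that $m_i\le m_{i+1}\le m_i+1$. Also $m_j\le j+1$, because $v_p(D)\ge\min\{r,2v_p(a_p)\}$. The curve underlying $x\gamma_s$ has coordinate $z=\tilde ps$. By \eqref{disc} and Lemma \ref{tiny}, up to terms of valuation greater than $m_j$,
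\begin{equation}\label{expand}
\Phi_f(x\gamma_s)\equiv\sum_{a,a'}\binom ja\binom{r-j}{a'}\tilde p^{\,a}F_{j-a+a'}\,s^a\bar s^{a'}+\frac{\tilde p^{\,j+1}f(x)}{j+1}s^{j+1}.
\end{equation}
All coefficients have valuation at least $m_j$. The monomials $s^a\bar s^{a'}$ with $a,a'<p$ are linearly independent as functions on $\F_{p^2}$. So it suffices to find, for some $x$, a non-constant monomial whose coefficient has valuation $m_j$.

If $v_p(D)=0$, then $m_j=j+1$, and $s^{j+1}$ serves by Lemma \ref{tiny}. Otherwise our hypothesis gives $r\ge1$ and $v_p(a_p)>0$, and we use \eqref{sharp}. If $j+v_p(a_p)<r$, then $m_j=m_0+j$ and we take $s^j$. If $j+v_p(a_p)\ge r$, then $m_j=m_r$ and we take $\bar s^{\,r-j}$.

The monomial chosen may be constant. In that case $j\in\{0,r\}$ and $v_p(\Phi_f(x))=m_j$. Let $\alpha$ generate $\mu_{p+1}$. Then $\Phi_f(x[\alpha])=\alpha^{\pm r}\Phi_f(x)$, and $\alpha^{\pm r}-1$ is a unit. So $\mu_p=m_j$ in all cases. This proves Theorem B(2).

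\subsection{Ramified primes}
Since $\varpi\cW$ has divided powers, $e_0,e_1$ is also a basis of $H^1_{dR}(A/\cW)$. Up to units,
\[
\omega_A=e_0+\varpi e_1,\qquad\eta_A=-(e_0-\varpi e_1)/2\varpi .
\]
So the curve underlying $x$ has coordinate $z=\varpi$. Also $\rho^2=\epsilon(p)p^r$ and $D'=(p+1)\rho-a_p$.

For $x=(E,\lambda,\iota)$, let $\phi:E\to E'$ be the quotient by the canonical subgroup. Put $x^+=(E',\phi\lambda,\iota^+)$, where $\iota^+\varpi=\phi\iota$. In the transported bases, Frobenius acts as $\Pi^*$. Hence
\[
\Phi_f(x)=\Phi_f^0(x)+w\,\Phi_f^0(x^+),\qquad w=(-1)^j\varpi^r/\rho\in R^\times .
\]
Moreover $(x[\alpha])^+=x^+[\bar\alpha]$ and $(x\gamma_s)^+=x^+\gamma_{\bar s}$.

Take $y=y(x)$ and $y'=y(x^+)$ in \eqref{system}. Adding $\rho^{-1}$ times the first equation to the second gives
\[
D'\big(F(y)+\rho^{-1}\phi F(y')\big)=\epsilon(p)^{-1}p\,(\rho H+\phi H').
\]
We pair this with $\bv$, noting that $(-2\varpi)^{r-j}\bv\equiv e_0^r\bmod\varpi$. To obtain $\Phi_f(x)$ we must add the integrals from $z=0$ to $z=\varpi$ in the two discs. The first of these is
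\[
\int_0^\varpi f_y(z)(\varpi-z)^j\Big(\frac{\varpi+z}{2\varpi}\Big)^{r-j}dz,
\]
and Lemma \ref{tiny} evaluates it to first order. With $h(x)=\langle H,e_0^r\rangle$ and $h(x^+)=\langle H',e_0^r\rangle$, we get
\begin{equation}\label{ram}
\Phi_f(x)\in C_1\big(h(x)+wh(x^+)+\varpi R\big)+C_2\big(\beta f(x)+\beta wf(x^+)+\varpi R\big).
\end{equation}
Here $C_1$ and $C_2=2^{j-r}\varpi^{j+1}$ are constants, and $v_p(C_1)=1+\frac j2-v_p(D')$. Let $m$ be the value asserted in Theorem B(3). Then $m\le1+\frac j2$, and \eqref{ram} gives $\mu_p\ge m$.

Modulo $\fm$, the functions $f(x)$ and $f(x^+)$ are non-zero eigenfunctions for $x\mapsto x[\alpha]$. If $r\ge1$ and $v_p(a_p)>0$, so are $h(x)$ and $h(x^+)$, by Lemma \ref{H}(2). Rescaling the basis shows that the four characters are $\alpha^{r+(p-1)i}$, with $i=-1,\ r+1,\ r,\ 0$ respectively. As $r+2<p+1$, those which occur are distinct and non-trivial on $\mu_{p+1}$.

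Suppose that $m<1+\frac j2$. Divide \eqref{ram} by an element of valuation $m$, and reduce. The error terms disappear. The terms in $h$ survive only if $v_p(D')>0$, and then $r\ge1$ and $v_p(a_p)>0$. So we obtain a non-trivial linear combination of the above eigenfunctions. It is not invariant under $\mu_{p+1}\subset J^1$, and hence $\mu_p=m$.

It remains to treat $m=1+\frac j2$, that is, $v_p(D')=0$ and $v_p(\beta)>0$. Then $r\ge1$, and $a_p$ and $D$ are units. Put $\mathcal M=Re_0+R\varpi e_1$. By \eqref{bound}, $F(y)\in p\Sym^r\mathcal M$. By Lemma \ref{tiny}, the value of $\varpi^{-1}F$ at $z=\varpi Y$ lies in $\Sym^r\mathcal M\otimes R\langle Y\rangle$, and is congruent modulo $\varpi$ to
\[
f(x)\int_0^Y(e_0+Y\varpi e_1)^r\,dY .
\]
Take $s\in\Z_{p^2}^\times$ with $\bar s=-s$. Then \eqref{disc} gives $\Phi^0_f(x\gamma_s)=C_2\,\mathcal G(-\varpi s)$ and $\Phi^0_f(x)=C_2\,\mathcal G(0)$, for a series $\mathcal G\in R[[\tau]]$ with
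\[
\mathcal G(\tau)\equiv f(x)\int_0^{\frac{1-\tau}{1+\tau}}\big(1-Y-\tau(1+Y)\big)^j\big(1+Y+\tau(1-Y)\big)^{r-j}dY\pmod{(\varpi,\tau^2)}.
\]
Put $Q=(1-Y)^j(1+Y)^{r-j}$. At $\tau=0$, the $\tau$-derivative of the integrand is $(2j-r)Q+2Q'$, and the endpoint contributes $-2Q(1)$. Therefore
\[
\mathcal G'(0)\equiv\big((2j-r)\beta-2\big)f(x)\equiv-2f(x)\pmod\varpi .
\]
The same computation applies at $x^+$, with $-s$ in place of $s$. We conclude that
\[
\Phi_f(x\gamma_s)-\Phi_f(x)\in2s\varpi C_2\big(f(x)-wf(x^+)+\varpi R\big).
\]
The functions $f(x)$ and $f(x^+)$ have distinct characters, so this has valuation $1+\frac j2$ for some $x$. This proves Theorem B(3).

\appendix
\section{Toric modular forms}

We evaluate the local invariants of the toric form. Compare \cite[\S3]{Hs}.

\begin{lm}\label{local}
The numbers $\mu_q=\sw(\bff_q)$ satisfy \eqref{muq}.
\end{lm}

\begin{proof}
By Proposition \ref{kirillov}, $\sw$ is invariant under $\GL_2(\Q_q)$. So $\mu_q\ge0$.

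Suppose that $q\nmid N$, and put $m=\ord_q(c)$ and $\theta=\theta_q$. By the Iwasawa decomposition, each term of $\bff_q$ is a unit multiple of a vector $\left(\begin{smallmatrix}q^n&y\\0&1\end{smallmatrix}\right)f_q$. By \eqref{lattice}, the class of $1+y\theta\in\cO_q^\times$ gives $n=m$. Every other class gives a lattice inside $\Z_q\theta+q\Z_q$ of index at most $q^{m+1}$ in $\cO_q$, and hence has $n<m$.

Define a function $\vartheta$ on $\Q_q/q^m\Z_q$ as follows. On the class of $y\in\Z_q$ with $1+y\theta\in\cO_q^\times$ it equals $\xi(1+y\theta)$, and elsewhere it is zero. For $a\in q^{-m}\Z_q^\times$ only the terms with $n=m$ contribute to the Kirillov function, so $W_{\bff_q}(a)=\sum_y\vartheta(y)\psi_q(ay)$. The Fourier transform of $\vartheta(y+q^{m-1})-\vartheta(y)$ is supported on these $a$. By Fourier inversion,
\begin{equation}\label{sibling}
\mu_q\le v_p\big(\vartheta(y+q^{m-1})-\vartheta(y)\big)\qquad\text{for all }y.
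\end{equation}

If $m=0$, or if $m=1$ and $q$ splits, then $\vartheta$ takes both the value $1$ and the value $0$ on $q^{m-1}\Z_q$. If $m\ge2$, or if $m=1$ and $q$ ramifies, then $\vartheta(q^{m-1})$ is a primitive $q$-th root of unity by (C2). In these cases \eqref{sibling} gives $\mu_q=0$.

Let $m=1$ and $q$ be inert. The elements $1+y\theta$ represent $q$ of the $q+1$ classes in the cyclic group $\Delta_q$, so their ratios generate it. Thus \eqref{sibling} gives $\mu_q\le v_p(\zeta_q-1)$. Modulo $\zeta_q-1$, the vector $\bff_q$ is the image of $f_q$ under the Hecke operator, which is a unit multiple of $a_qf_q$. Hence $\mu_q=\min\{v_p(a_q),v_p(\zeta_q-1)\}$.

Suppose that $q\mid N$. If $q$ splits, $\bff_q=f_q$. Otherwise (Hg) shows that $q$ ramifies and $\ord_q(N)=1$. Then $\bff_q=f_q+\xi(t)tf_q$ for a uniformiser $t$ of $K_q$. The element $t$ normalises the Iwahori subgroup and interchanges its diagonal entries modulo $q$.

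If $q\mid N_\epsilon$, some diagonal matrix therefore fixes $f_q$ and multiplies $tf_q$ by $\zeta_q$. This gives $\mu_q\le v_p(\zeta_q-1)$. If $q\nmid N_\epsilon$, then $\pi_q$ is an unramified twist of the Steinberg representation. Exactly one of the two unramified characters of $K_q^\times$ extending the central character occurs in $\pi_q$, namely the one by which $K_q^\times$ acts on $f_q$. By the theorem of Tunnell and Saito \cite{T,Sa}, (C3) says that $\xi^{-1}$ occurs. So $\bff_q=2f_q$ and $\mu_q=0$.
\end{proof}

\end{document}
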